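\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\cX{\mathcal X}
\def\cP{\mathcal P}
\def\sB{\mathscr B}
\def\fS{\mathfrak S}
\def\1{{\bf 1}}
\def\pmod #1{\ ({\rm mod}\ #1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Khintchine recurrence and bounded gaps between primes]{Khintchine recurrence and bounded gaps between primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $m\geq1$ and $\epsilon>0$ there is a constant $C(m,\epsilon)$ with the following property. Given a measure-preserving probability system $(\cX,\sB,\mu,T)$ and $A\in\sB$, infinitely many disjoint intervals of length $C(m,\epsilon)$ contain $m+1$ primes $p$ satisfying
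$$
\mu(A\cap T^{-(p-1)}A)\geq\mu(A)^2-\epsilon.
$$
With a constant that may also depend on $A$, this is a theorem of Pan. We give a short proof from the Bombieri--Vinogradov theorem, Vaughan's method and Herglotz's theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a measure-preserving transformation of a probability space $(\cX,\sB,\mu)$, and let $A\in\sB$ have positive measure. By Poincar\'e's theorem, $A\cap T^{-n}A$ has positive measure for infinitely many $n$. Khintchine \cite{Kh34} showed that the intersection is often nearly as large as independence would predict: for each $\epsilon>0$, the integers $n$ with
$$
\mu(A\cap T^{-n}A)\geq\mu(A)^2-\epsilon
$$
form a set with bounded gaps.

The gaps between primes are unbounded, but Zhang \cite{Zh14}, building on \cite{GPY09}, proved that infinitely many of them lie below a fixed constant. Maynard \cite{Ma15} and Tao \cite{T} then found any prescribed number of primes in intervals of bounded length; see also \cite{Pol14}. Bounded gaps have since been studied for primes in Bohr sets \cite{MS17} and in nil-Bohr sets \cite{ST21}.

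Pan \cite{Pa16} joined the two subjects by proving the Maynard--Tao theorem inside the set
$$
\cP_{A,\epsilon}=\{p\text{ prime}:\ \mu(A\cap T^{-(p-1)}A)\geq\mu(A)^2-\epsilon\}.
$$
We give a simpler proof of his result, in the following form.

\begin{theorem}\label{mainT}
For every integer $m\geq1$ and every $\epsilon>0$ there is a constant $C(m,\epsilon)$ such that the following holds. If $(\cX,\sB,\mu,T)$ is a measure-preserving probability system and $A\in\sB$, then $\cP_{A,\epsilon}$ contains infinitely many tuples $p_0<p_1<\cdots<p_m$ with
$$
p_m-p_0<C(m,\epsilon).
$$
\end{theorem}

In \cite{Pa16}, $T$ is invertible and the constant depends on $A$, and through it on the system. We know of no earlier proof that this dependence can be removed.

There is the usual consequence for a set $E\subseteq\N$ of positive upper Banach density $\overline d_B(E)$, which refines S\'ark\"ozy's theorem \cite{Sa78} that $E-E$ contains numbers of the form $p-1$. Furstenberg's correspondence principle \cite{Fu81} supplies a system and a set $A$ with $\mu(A)=\overline d_B(E)$ and $\mu(A\cap T^{-n}A)\leq\overline d_B(E\cap(E+n))$ for all $n\geq1$. Hence Pan's corollary also holds uniformly.

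\begin{corollary}
For every $E\subseteq\N$, $m\geq1$ and $\epsilon>0$, infinitely many tuples of primes $p_0<\cdots<p_m$ satisfy $p_m-p_0<C(m,\epsilon)$ and
$$
\overline d_B\big(E\cap(E+p_j-1)\big)\geq\overline d_B(E)^2-\epsilon\qquad(0\leq j\leq m).
$$
\end{corollary}

Following Pan, we average $\mu(A\cap T^{-(p-1)}A)$ against Maynard's weights and study the average through exponential sums. He estimates these sums with a mean value theorem of Liu and Zhan \cite{LZ97} and a bound of Balog and Perelli \cite{BP85}. He then splits $\1_A$ along the Kronecker factor, approximates the structured part by boxes in a torus, and finishes with the ergodic decomposition. Our proof needs none of these five ingredients.

We sieve the numbers $n+W,n+2W,\ldots,n+kW$ with $n\equiv1\pmod W$, where $W$ is a fixed primorial chosen without reference to the system. The weighted average of $e((p-1)\alpha)$ is then exactly $1$ when $W\alpha\in\Z$, and we show that it is eventually small at every other fixed $\alpha$. Section 2 treats the main terms. There the weight is written as an integral of Euler products, and the saving comes from a single Euler factor. Section 3 passes to sums over primes. In Section 4 we integrate against the spectral measure of $A$, and Fatou's lemma completes the proof.

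Several of these ideas are borrowed. The weights and the test function are those of Maynard and Tao, and their evaluation by Fourier inversion follows \cite{T,Pol14}. That rationals with denominator not dividing $W$ contribute little is shown in \cite[Section 2]{Pa16} by a different calculation. Section 3 follows the same plan as the exponential sum estimates of Matom\"aki and Shao \cite{MS17}, and minor arc bounds for much larger moduli can be found in \cite{Mi00,Mat09}. The spectral step goes back to Furstenberg \cite{Fu81} and to Kamae and Mend\`es France \cite{KM78}; see also \cite{BL08}. The class $1\pmod W$ is used for recurrence along shifted primes in \cite{FHK07}. Apart from elementary facts, the proof quotes only four textbook results, namely \eqref{BV}, \eqref{vaughan}, \eqref{minsum} and \eqref{herglotz}. In particular, it does not assume the Maynard--Tao theorem or any sieve asymptotics.

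Throughout, $N$ tends to infinity, $L=\log N$ and $R=N^{1/25}$. Implied constants may depend on the parameters that are fixed before $N$. The letter $p$ denotes a prime, $e(x)=\exp(2\pi\sqrt{-1}\,x)$, and $\|x\|$ is the distance from $x$ to $\Z$. We write $\tau$, $\phi$, $\Lambda$ and $\boldsymbol\mu$ for the divisor, Euler, von Mangoldt and M\"obius functions. We freely use the bound $\sum_{v\leq N}\tau(v)^c/v\ll L^{O_c(1)}$.

\section{Maynard's weights as Euler products}

For a periodic function $f$ on $\Z$, let $\E f$ be its average over all residue classes modulo a period, and let $\E^*f$ be its average over the reduced classes. Neither depends on the period chosen. By the Chinese remainder theorem, both averages are multiplicative on products of functions with pairwise coprime periods.

Take integers $k\geq2$ and $w\geq6k$, and a smooth function $G:\R^k\to\R$ supported on the simplex $t_1,\ldots,t_k\geq0$, $t_1+\cdots+t_k\leq1$. Put
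$$
W=\prod_{p\leq w}p,\qquad F(t)=\int_{t_1}^\infty\cdots\int_{t_k}^\infty G(y)\,dy_k\cdots dy_1,
$$
and define
\begin{equation}\label{Omega}
\Omega(n)=\1_{n\equiv1\pmod W}\Bigg(\sum_{\substack{d_j\mid n+jW\\1\leq j\leq k}}F\bigg(\frac{\log d_1}{\log R},\ldots,\frac{\log d_k}{\log R}\bigg)\prod_{j=1}^k\boldsymbol\mu(d_j)\Bigg)^2.
\end{equation}
Only squarefree $d_j$ with $d_1\cdots d_k<R$ contribute, so $\Omega$ has a squarefree period. Write $\Omega_i(n)=\Omega(n-iW)$.

\begin{proposition}\label{sieveP}
Given $K,\eta>0$, one can choose $k$, $G$ and $w$ so that the following holds for all large $N$ and all $1\leq i\leq k$. First,
\begin{equation}\label{ratio}
\E\Omega\gg L^{-k}\qquad\text{and}\qquad\E^*\Omega_i\geq\frac{KL}{k}\,\E\Omega.
\end{equation}
Second, for every reduced fraction $a/q$ with $q\nmid W$,
\begin{equation}\label{twist}
\big|\E^*\big(\Omega_i(n)e(an/q)\big)\big|\leq\eta\,\E^*\Omega_i.
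\end{equation}
\end{proposition}

We begin with the choice of $G$. Let
$$
I=\int_{\R^k}G^2\,dt,\qquad J_i=\int_{\R^{k-1}}\bigg(\int_\R G\,dt_i\bigg)^2\prod_{j\neq i}dt_j.
$$

\begin{lemma}\label{testL}
For every $K>0$ there are $k$ and $G$ with $0<I\leq1$ and $J_i\geq K/k$ for all $i$.
\end{lemma}

\begin{proof}
Consider non-zero smooth functions $g\geq0$ with compact support in $(0,\infty)$. The ratio $(\int g)^2/\int tg^2$ is unbounded, as one sees by smoothing $t^{-1}\1_{[1,Y]}(t)$, for which it equals $\log Y$. The ratio is unchanged when $g(t)$ is replaced by $cg(c't)$ with $c,c'>0$. So we can arrange that
$$
\int g^2=1,\qquad\int tg^2=\frac14,\qquad\bigg(\int g\bigg)^2\geq2K.
$$
Take $k\geq2$ so large that $g$ is supported in $[0,k/4]$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[0,3/4]$ and to $0$ on $[1,\infty)$, and set
$$
G(t)=\chi(t_1+\cdots+t_k)\prod_{j=1}^k\sqrt k\,g(kt_j).
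$$
Then $I\leq1$. Under the probability density $\prod_{j\neq i}kg(kt_j)^2$, the sum $\sum_{j\neq i}t_j$ has mean at most $1/4$, so it is at most $1/2$ with probability at least $1/2$. On that event $\chi=1$ for all $t_i\in[0,1/4]$. Hence $J_i\geq(\int g)^2/(2k)\geq K/k$, and in particular $I>0$.
\end{proof}

Next we factor the weight. On $[0,\infty)^k$, the function $\exp(t_1+\cdots+t_k)F(t)$ agrees with a smooth function of compact support. Fourier inversion therefore gives a Schwartz function $\Phi$ such that
\begin{equation}\label{fourier}
F(t)=\int_{\R^k}\Phi(\xi)\prod_{j=1}^k\exp(-z_jt_j)\,d\xi\qquad(t_1,\ldots,t_k\geq0),
\end{equation}
where $z_j=1+\sqrt{-1}\,\xi_j$. Take a second variable $\xi'$, with corresponding $z_j'$, and put
$$
d\rho=\Phi(\xi)\Phi(\xi')\,d\xi\,d\xi',\qquad s_j=\frac{z_j}{\log R},\qquad s_j'=\frac{z_j'}{\log R},
$$
$$
u_{p,j}=1-(1-p^{-s_j})(1-p^{-s_j'}).
$$
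The complex measure $\rho$ does not depend on $w$ or $N$, and $|u_{p,j}|\leq3p^{-1/\log R}\leq3$.

Let $P\geq R$. In \eqref{Omega} we may restrict the $d_j$ to products of primes in $(w,P]$, and each such prime divides at most one of the numbers $n+jW$. Inserting \eqref{fourier} in both factors of the square, we find that
\begin{equation}\label{product}
\Omega(n)=\1_{n\equiv1\pmod W}\int\prod_{w<p\leq P}f_p(n)\,d\rho,
\end{equation}
where $f_p(n)=1-\sum_{j}u_{p,j}\1_{p\mid n+jW}$. Now average over $n$ and let $P\to\infty$. For fixed $N$ the products converge uniformly in $\xi,\xi'$, so
\begin{align}
\E\Omega&=\int\Pi\,d\rho,&\Pi&=\frac1W\prod_{p>w}\bigg(1-\frac1p\sum_{j=1}^ku_{p,j}\bigg),\label{Pi}\\
\E^*\Omega_i&=\int\Pi_i\,d\rho,&\Pi_i&=\frac1{\phi(W)}\prod_{p>w}\bigg(1-\frac1{p-1}\sum_{j\neq i}u_{p,j}\bigg).\label{Pii}
\end{align}

\begin{lemma}\label{eulerL}
There is $\fS=\fS(k,w)>0$ such that, for fixed $\xi,\xi'$ and $N\to\infty$,
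$$
(\log R)^k\,\Pi\to\fS\prod_{j=1}^k\frac{z_jz_j'}{z_j+z_j'},\qquad(\log R)^{k-1}\,\Pi_i\to\fS\prod_{j\neq i}\frac{z_jz_j'}{z_j+z_j'}.
$$
Both left sides are $O(\prod_j|z_jz_j'|^2)$, uniformly in $\xi,\xi'$ and large $N$.
\end{lemma}

\begin{proof}
The Euler factor at $p$ of
$$
Z_j=\frac{\zeta(1+s_j+s_j')}{\zeta(1+s_j)\zeta(1+s_j')}
$$
is $1-u_{p,j}/p+O(p^{-2})$ and is bounded away from zero, uniformly for $\Re s_j,\Re s_j'\geq0$. Thus $\Pi/\prod_jZ_j$ and $\Pi_i/\prod_{j\neq i}Z_j$ are Euler products with factors $1+O(p^{-2})$. They define bounded continuous functions on the region where all $s_j,s_j'$ have non-negative real part. At the origin $u_{p,j}=1$, and the Euler factor of $Z_j$ is $1-1/p$. Since $1-\frac{k-1}{p-1}=(1-\frac kp)(1-\frac1p)^{-1}$, both functions take there the value
$$
\fS=\frac{W^{k-1}}{\phi(W)^k}\prod_{p>w}\bigg(1-\frac kp\bigg)\bigg(1-\frac1p\bigg)^{-k}>0.
$$
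As $\zeta(1+s)\sim1/s$ for $s\to0$, we have $Z_j\log R\to z_jz_j'/(z_j+z_j')$. This gives the limits.

For the bound, $\zeta(1+s_j)^{-1}\ll|s_j|$ if $|s_j|$ is below a small absolute constant. Otherwise
$$
|\zeta(1+s_j)|^{-1}\leq\zeta(1+1/\log R)\ll\log R\ll|s_j|^2\log R.
$$
In both cases $\zeta(1+s_j)^{-1}\ll|z_j|^2/\log R$, and likewise for $s_j'$. Also $\zeta(1+s_j+s_j')\ll\log R$. Hence $Z_j\log R\ll|z_jz_j'|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sieveP}]
Choose $k$ and $G$ by Lemma \ref{testL}, with $26K$ in place of $K$. Differentiating \eqref{fourier} gives
$$
G(t)=\int_{\R^k}\Phi(\xi)\prod_{j=1}^kz_j\exp(-z_jt_j)\,d\xi\qquad(t_1,\ldots,t_k\geq0),
$$
and integration over $t_i\geq0$ deletes the $i$-th factor. Squaring and integrating, we obtain
$$
I=\int\prod_{j=1}^k\frac{z_jz_j'}{z_j+z_j'}\,d\rho,\qquad J_i=\int\prod_{j\neq i}\frac{z_jz_j'}{z_j+z_j'}\,d\rho.
$$
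The finite number $J_i^+=\int\prod_{j\neq i}|z_jz_j'/(z_j+z_j')|\,d|\rho|$ does not depend on $w$. Fix $w\geq6k$ so large that $6kJ_i^+/w<\eta J_i$ for all $i$. By Lemma \ref{eulerL} and dominated convergence,
\begin{equation}\label{asymp}
\begin{gathered}
\E\Omega\sim\frac{\fS I}{(\log R)^k},\qquad\E^*\Omega_i\sim\frac{\fS J_i}{(\log R)^{k-1}},\\
\int|\Pi_i|\,d|\rho|\sim\frac{\fS J_i^+}{(\log R)^{k-1}}.
\end{gathered}
\end{equation}
Since $\log R=L/25$, this proves \eqref{ratio}.

We turn to \eqref{twist}. Suppose first that $p^2\mid q$ for some $p$. Let $Q$ be the least common multiple of $q$ and a squarefree period of $\Omega_i$. Then $Q/p$ is divisible by every prime factor of $Q$, but not by $q$. So the shift $n\mapsto n+Q/p$ permutes the reduced classes modulo $Q$, preserves $\Omega_i$, and multiplies $e(an/q)$ by a constant other than $1$. The average in \eqref{twist} is therefore zero.

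Otherwise $q$ is squarefree, and it has a prime factor greater than $w$ because $q\nmid W$. Write $e(an/q)=\prod_{p\mid q}e(a_pn/p)$ with $p\nmid a_p$, and repeat the passage from \eqref{product} to \eqref{Pii} with this extra factor. The primes $p\leq w$ only contribute a constant of modulus $1$. For $p\mid q$ with $p>w$, the factor of $\Pi_i$ at $p$, whose modulus is at least $1-3k/w\geq1/2$, is replaced by
$$
\E^*\big(f_p(n-iW)e(a_pn/p)\big)=\frac{-1}{p-1}\bigg(1+\sum_{j\neq i}u_{p,j}\,e\Big(\frac{a_p(i-j)W}p\Big)\bigg),
$$
whose modulus is at most $3k/w$. Each replacement multiplies the modulus of the product by at most $6k/w\leq1$, and at least one replacement occurs. Hence
$$
\big|\E^*\big(\Omega_i(n)e(an/q)\big)\big|\leq\frac{6k}w\int|\Pi_i|\,d|\rho|.
$$
The right side does not depend on $a$ or $q$. By \eqref{asymp} and the choice of $w$, it is at most $\eta\,\E^*\Omega_i$ for large $N$.
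\end{proof}

\section{The weighted exponential sums over primes}

Let $k$, $G$ and $w$ be given by Proposition \ref{sieveP}. For $1\leq i\leq k$ put
$$
S_i(\alpha)=\sum_{p\leq N}\Omega_i(p)e(p\alpha)\log p.
$$

\begin{proposition}\label{expP}
We have $S_i(0)\sim N\,\E^*\Omega_i$. For each fixed real $\alpha$ with $W\alpha\notin\Z$,
$$
\limsup_{N\to\infty}\frac{|S_i(\alpha)|}{S_i(0)}\leq\eta.
$$
\end{proposition}

The two lemmas below use only one property of the weight. Expand the square in \eqref{Omega}, with summation variables $d_j$ and $d_j'$. Each non-zero term is a bounded multiple of the indicator of one residue class modulo
$$
d=[W,d_1,d_1',\ldots,d_k,d_k']\leq WR^2\leq N^{1/10},
$$
and each $d$ occurs at most $\tau(d)^{2k}$ times. Thus
\begin{equation}\label{classes}
\Omega_i(n)=\sum_{d\leq WR^2}\ \sum_{b\bmod d}c_{d,b}\1_{n\equiv b\pmod d},\qquad\sum_{b\bmod d}|c_{d,b}|\ll\tau(d)^{2k},
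\end{equation}
and likewise for $\Omega$. The sum of all the $|c_{d,b}|$ is $O(N^{1/10})$, so
\begin{equation}\label{total}
\Omega(n)\ll N^{1/10},\qquad\sum_{1\leq n\leq N}\Omega(n)=N\,\E\Omega+O(N^{1/10}).
\end{equation}

\begin{lemma}\label{majorL}
Fix $B>0$. If $q\leq L^B$ and $|\theta|\leq L^B/N$, then
$$
S_i\Big(\frac aq+\theta\Big)=\E^*\big(\Omega_i(n)e(an/q)\big)\int_0^Ne(\theta x)\,dx+O(NL^{-k}).
$$
\end{lemma}

\begin{proof}
Let
$$
\mathcal E(r)=\max_{0\leq x\leq N}\ \max_{b\bmod r}\Bigg|\sum_{\substack{p\leq x\\p\equiv b\pmod r}}\log p-\frac{x\1_{(b,r)=1}}{\phi(r)}\Bigg|.
$$
A class that is not reduced contains at most one prime. So the Bombieri--Vinogradov theorem \cite[Chapter 28]{Da00} gives
\begin{equation}\label{BV}
\sum_{r\leq N^{1/3}}\mathcal E(r)\ll NL^{-H}\qquad\text{for every fixed }H.
\end{equation}
By the trivial bound $\mathcal E(r)\ll NL/r$ and the Cauchy--Schwarz inequality, \eqref{BV} remains true with a factor $\tau(r)^{2k}$ in the sum.

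Split each class in \eqref{classes} into $q$ classes modulo $dq$, on each of which $e(an/q)$ is constant. Uniformly for $0\leq x\leq N$, we get
\begin{align*}
&\sum_{p\leq x}\Omega_i(p)e(ap/q)\log p-x\,\E^*\big(\Omega_i(n)e(an/q)\big)\\
&\qquad\ll q\sum_{d\leq WR^2}\tau(d)^{2k}\mathcal E(dq)\ll NL^{B-H}.
\end{align*}
Partial summation inserts $e(p\theta)$ and multiplies the error by $O(1+N|\theta|)$. Take $H=2B+k$.
\end{proof}

For larger denominators we recall two standard inequalities. The first is Vaughan's \cite[Chapter 24]{Da00}, with both of its parameters equal to $N^{1/4}$. For any $f:\N\to\mathbb C$,
\begin{equation}\label{vaughan}
\sum_{n\leq N}\Lambda(n)f(n)\ll N^{1/4}\max_{n\leq N}|f(n)|+L\,\Sigma_1+N^{1/2}L^3\,\Sigma_2^{1/2},
\end{equation}
where
\begin{align*}
\Sigma_1&=\sum_{t\leq N^{1/2}}\max_{y\geq1}\bigg|\sum_{y\leq r\leq N/t}f(rt)\bigg|,\\
\Sigma_2&=\max_{\substack{N^{1/4}\leq M\leq N^{3/4}\\1\leq j\leq N/M}}\ \sum_{l\leq N/M}\Bigg|\sum_{\substack{M<r\leq2M\\rj,\,rl\leq N}}f(rj)\overline{f(rl)}\Bigg|.
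\end{align*}
The second \cite[Chapter 25]{Da00} concerns $\Delta(v)=\min(N/v,\|v\alpha\|^{-1})$. If $(a,q)=1$, $|\alpha-a/q|\leq q^{-2}$ and $X\geq1$, then
\begin{equation}\label{minsum}
\sum_{v\leq X}\Delta(v)\ll\Big(\frac Nq+X+q\Big)\log(2qX).
\end{equation}

\begin{lemma}\label{minorL}
There is $B=B(k)>0$ such that $S_i(\alpha)\ll NL^{-k}$ whenever $(a,q)=1$, $|\alpha-a/q|\leq q^{-2}$ and $L^B\leq q\leq NL^{-B}$.
\end{lemma}

\begin{proof}
Put $X=N^{19/20}$ and $V=\sum_{v\leq X}\tau(v)^{4k+2}\Delta(v)$. By the Cauchy--Schwarz inequality and \eqref{minsum},
\begin{equation}\label{Vbound}
V\leq\bigg(\sum_{v\leq X}\tau(v)^{8k+4}\frac Nv\bigg)^{1/2}\bigg(\sum_{v\leq X}\Delta(v)\bigg)^{1/2}\ll NL^{c-B/2},
\end{equation}
where $c$ depends only on $k$.

Delete from \eqref{classes} the terms with $(b,d)>1$, multiply what remains by $e(n\alpha)$, and call the result $f(n)$. Then $f(n)\ll N^{1/10}$, and $f(p)=\Omega_i(p)e(p\alpha)$ for $p>N^{1/10}$. The smaller primes and the higher prime powers have total $\Lambda$-weight $O(N^{1/2})$, so
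$$
S_i(\alpha)=\sum_{n\leq N}\Lambda(n)f(n)+O(N^{3/5}).
$$

Expand $f$ in $\Sigma_1$. Since $(b,d)=1$, the congruence $rt\equiv b\pmod d$ is either insoluble or defines one class of $r$ modulo $d$. In the latter case the sum over $r$ is geometric, with ratio $e(v\alpha)$ for $v=td\leq X$, and it has at most $2N/v$ terms. It is therefore $O(\Delta(v))$. Each $v$ comes from at most $\tau(v)$ pairs $(t,d)$, and each pair carries coefficients of total size $O(\tau(v)^{2k})$. Hence $\Sigma_1\ll V$.

In $\Sigma_2$, fix $M$ and $j$. The term $l=j$ is $O(MN^{1/5})=O(X)$. For $l\neq j$, expand both copies of $f$. The congruences $rj\equiv b\pmod d$ and $rl\equiv b'\pmod{d'}$, if simultaneously soluble, define one class of $r$ modulo $[d,d']\leq N^{1/5}\leq M$. The sum over $r$ is again geometric, with ratio $e(\pm v\alpha)$ for
$$
v=|j-l|\,[d,d']\leq N^{3/4}N^{1/5}=X.
$$
It has at most $2M/[d,d']\leq2N/v$ terms, so it is $O(\Delta(v))$. Each $v$ comes from at most $2\tau(v)^2$ triples $(l,d,d')$, and each triple carries coefficients of total size $O(\tau(v)^{4k})$. Hence $\Sigma_2\ll X+V$.

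Now \eqref{vaughan} gives
$$
S_i(\alpha)\ll N^{3/5}+LV+N^{1/2}L^3(X+V)^{1/2}.
$$
By \eqref{Vbound}, this is $O(NL^{-k})$ once $B$ is large enough in terms of $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expP}]
By \eqref{ratio}, $\E^*\Omega_i\gg L^{1-k}$. So Lemma \ref{majorL} with $q=1$ and $\theta=0$ gives $S_i(0)\sim N\,\E^*\Omega_i$, and $NL^{-k}=o(S_i(0))$.

Fix $\alpha$ with $W\alpha\notin\Z$, and take $B$ from Lemma \ref{minorL}. Dirichlet's approximation theorem provides a reduced fraction $a/q$ with $q\leq NL^{-B}$ and $|\alpha-a/q|\leq L^B/(qN)\leq q^{-2}$. Since $\alpha$ has positive distance from $W^{-1}\Z$, we have $q\nmid W$ for large $N$. If $q\leq L^B$, apply Lemma \ref{majorL} and \eqref{twist}. If $q>L^B$, apply Lemma \ref{minorL}. In either case
$$
|S_i(\alpha)|\leq\eta N\,\E^*\Omega_i+O(NL^{-k})=(\eta+o(1))S_i(0),
$$
as required.
\end{proof}

\section{The proof of Theorem \ref{mainT}}

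Since $\cP_{A,\epsilon}$ grows with $\epsilon$, we may assume that $\epsilon\leq1/2$. Apply Proposition \ref{sieveP} with
$$
K=\frac{4m}\epsilon,\qquad\eta=\frac\epsilon2.
$$
This fixes $k$ and $W$ in terms of $m$ and $\epsilon$ alone. We prove the theorem with $C(m,\epsilon)=kW$.

For $r,s\geq0$, the inner product of $\1_A\circ T^r$ and $\1_A\circ T^s$ is $\mu(A\cap T^{-|r-s|}A)$. So the sequence $\mu(A\cap T^{-|n|}A)$ is positive definite. By Herglotz's theorem \cite{He83}, such a sequence is the Fourier transform of a non-negative measure $\sigma$ on $\T=\R/\Z$:
\begin{equation}\label{herglotz}
\mu(A\cap T^{-|n|}A)=\int_\T e(n\alpha)\,d\sigma(\alpha)\qquad(n\in\Z).
\end{equation}
Here $\sigma(\T)=\mu(A)\leq1$. By dominated convergence and the Cauchy--Schwarz inequality,
\begin{align*}
\sigma(\{0\})&=\lim_{M\to\infty}\int_\T\bigg|\frac1M\sum_{r=1}^Me(r\alpha)\bigg|^2d\sigma(\alpha)\\
&=\lim_{M\to\infty}\int_\cX\bigg(\frac1M\sum_{r=1}^M\1_A\circ T^r\bigg)^2d\mu\geq\mu(A)^2.
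\end{align*}

Fix $1\leq i\leq k$. For large $N$, the numbers $\nu_N(p)=\Omega_i(p)(\log p)/S_i(0)$ form a probability distribution on the primes $p\leq N$ with $p\equiv1\pmod W$. Hence
$$
\psi_N(\alpha)=\Re\sum_{p\leq N}\nu_N(p)\,e\big((p-1)\alpha\big)
$$
takes values in $[-1,1]$, and equals $1$ whenever $W\alpha\in\Z$. At every other $\alpha$, Proposition \ref{expP} gives $\liminf_{N}\psi_N(\alpha)\geq-\eta$. By \eqref{herglotz} and Fatou's lemma,
\begin{align*}
\liminf_{N\to\infty}\sum_{p\leq N}\nu_N(p)\,\mu(A\cap T^{-(p-1)}A)&=\liminf_{N\to\infty}\int_\T\psi_N\,d\sigma\\
&\geq\sigma(\{0\})-\eta\geq\mu(A)^2-\frac\epsilon2.
\end{align*}

On the other hand, every prime satisfies
$$
\mu(A\cap T^{-(p-1)}A)\leq\mu(A)^2-\epsilon+\1_{p\in\cP_{A,\epsilon}}.
$$
For $p\notin\cP_{A,\epsilon}$ this holds by definition, and otherwise it follows from $\mu(A)-\mu(A)^2\leq1/4$. Thus $\nu_N$ gives $\cP_{A,\epsilon}$ mass at least $\epsilon/2+o(1)$. Using $\log p\leq L$, Proposition \ref{expP} and \eqref{ratio}, we deduce that
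$$
\sum_{\substack{p\leq N\\p\in\cP_{A,\epsilon}}}\Omega(p-iW)\geq\Big(\frac\epsilon2+o(1)\Big)\frac{S_i(0)}L\geq\Big(\frac{2m}k+o(1)\Big)N\,\E\Omega.
$$

Write $n=p-iW$ and sum over $i$. By \eqref{total} and \eqref{ratio}, the terms with $n\leq\sqrt N$ contribute $O(N^{3/5})=o(N\,\E\Omega)$, while $\sum_{\sqrt N<n\leq N}\Omega(n)\sim N\,\E\Omega$. Therefore, for large $N$,
$$
\sum_{\sqrt N<n\leq N}\Omega(n)\bigg(\sum_{i=1}^k\1_{n+iW\in\cP_{A,\epsilon}}-m\bigg)\geq(m+o(1))N\,\E\Omega>0.
$$
As $\Omega\geq0$, there is an $n>\sqrt N$ for which at least $m+1$ of the numbers $n+W,\ldots,n+kW$ belong to $\cP_{A,\epsilon}$. Any two of them differ by less than $kW$. Since $N$ can be arbitrarily large, the theorem follows.\qed

\begin{remark}
The constant must depend on $\epsilon$. For the rotation $x\mapsto x+1$ of $\Z/r\Z$, with $A=\{0\}$ and $\epsilon<r^{-2}$, the set $\cP_{A,\epsilon}$ consists of the primes $p\equiv1\pmod r$. Hence $C(m,\epsilon)>mr$ for every positive integer $r<\epsilon^{-1/2}$. The same example appears in \cite{Pa16} in connection with Khintchine's theorem.
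\end{remark}

\begin{remark}
In \cite[Section 4]{Pa16} the Kronecker factor is taken to be a rotation on the direct sum of a finite group and a finite-dimensional torus. A general system, such as an odometer, calls for a further approximation at that point. The issue does not arise above, because the proof uses only the total mass of $\sigma$ and its atom at $0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP85} A. Balog and A. Perelli, {\it Exponential sums over primes in an arithmetic progression}, Proc. Amer. Math. Soc., {\bf 93}(1985), 578--582.

\bibitem{BL08} V. Bergelson and E. Lesigne, {\it Van der Corput sets in $\Z^d$}, Colloq. Math., {\bf 110}(2008), 1--49.

\bibitem{Da00} H. Davenport, {\it Multiplicative number theory}, third edition, revised by H. L. Montgomery, Graduate Texts in Mathematics, 74, Springer-Verlag, New York, 2000.

\bibitem{FHK07} N. Frantzikinakis, B. Host and B. Kra, {\it Multiple recurrence and convergence for sequences related to the prime numbers}, J. Reine Angew. Math., {\bf 611}(2007), 131--144.

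\bibitem{Fu81} H. Furstenberg, {\it Poincar\'e recurrence and number theory}, Bull. Amer. Math. Soc. (N.S.), {\bf 5}(1981), 211--234.

\bibitem{GPY09} D. A. Goldston, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m, {\it Primes in tuples. I}, Ann. of Math. (2), {\bf 170}(2009), 819--862.

\bibitem{He83} H. Helson, {\it Harmonic analysis}, Addison-Wesley, Reading, MA, 1983.

\bibitem{KM78} T. Kamae and M. Mend\`es France, {\it Van der Corput's difference theorem}, Israel J. Math., {\bf 31}(1978), 335--342.

\bibitem{Kh34} A. Y. Khintchine, {\it Eine Versch\"arfung des Poincar\'eschen ``Wiederkehrsatzes''}, Compos. Math., {\bf 1}(1934), 177--179.

\bibitem{LZ97} J. Y. Liu and T. Zhan, {\it The ternary Goldbach problem in arithmetic progressions}, Acta Arith., {\bf 82}(1997), 197--227.

\bibitem{Mat09} K. Matom\"aki, {\it A Bombieri--Vinogradov type exponential sum result with applications}, J. Number Theory, {\bf 129}(2009), 2214--2225.

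\bibitem{MS17} K. Matom\"aki and X. Shao, {\it Vinogradov's three primes theorem with almost twin primes}, Compos. Math., {\bf 153}(2017), 1220--1256.

\bibitem{Ma15} J. Maynard, {\it Small gaps between primes}, Ann. of Math. (2), {\bf 181}(2015), 383--413.

\bibitem{Mi00} H. Mikawa, {\it On exponential sums over primes in arithmetic progressions}, Tsukuba J. Math., {\bf 24}(2000), 351--360.

\bibitem{Pa16} H. Pan, {\it Ergodic recurrence and bounded gaps between primes}, preprint, 2016, arXiv:1608.04111.

\bibitem{Pol14} D. H. J. Polymath, {\it Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci., {\bf 1}(2014), Art. 12.

\bibitem{Sa78} A. S\'ark\"ozy, {\it On difference sets of sequences of integers. III}, Acta Math. Acad. Sci. Hungar., {\bf 31}(1978), 355--386.

\bibitem{ST21} X. Shao and J. Ter\"av\"ainen, {\it The Bombieri--Vinogradov theorem for nilsequences}, Discrete Anal., 2021, Paper No. 21.

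\bibitem{T} T. Tao, {\it Polymath8b: Bounded intervals with many primes, after Maynard}, blog post, terrytao.wordpress.com, 19 November 2013.

\bibitem{Zh14} Y. Zhang, {\it Bounded gaps between primes}, Ann. of Math. (2), {\bf 179}(2014), 1121--1174.

\end{thebibliography}
\end{document}
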